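\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\least}{least}
\title{On a problem with few violated constraints:\\
linear programming and ball placement in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given $N$ closed halfspaces in $\R^d$, we look for a point that violates as few of them as possible. If the minimum is $k$, a Las Vegas algorithm finds such a point in $O((N+k^3)\log^{O(1)}N)$ expected time for $d=3$. For every fixed $d\ge4$ it takes $O(N^\eps(N+k^d+(Nk^{d-1})^{m/(m+1)}))$ expected time, where $m=\lfloor d/2\rfloor$. This is $O(k^{d+\eps})$ once $k\ge N^{1/3}$. The same bounds hold for linear programming with at most $k$ violations, improving results of Matoušek (1995) and Chan (2005). The search guesses $d-1$ tight constraints and finishes on a line. It also places a unit ball in $\R^D$ that misses the minimum number $k$ of sites, in $O(N(k+1)^{D-1}\log N)$ expected time.

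We then prove that unit-ball placement needs $\Omega(N^D)$ queries when each query is an arbitrary semialgebraic predicate on $D+2$ sites. This answers a question of Petručeņa. For halfspaces, every algebraic decision tree of degree at most $d+2$ has depth $\Omega(N^d)$. A reduction from testing points against a polytope explains the mixed term in high dimensions.
\end{abstract}

\section{Introduction}\label{sec:intro}
A long list of linear inequalities has no solution because a few of them are wrong. How quickly can we find a point that satisfies as many as possible?

The input is a list $H$ of $N\ge2$ closed halfspaces in $\R^d$, called \emph{constraints}. A point \emph{violates} a constraint if it lies outside it. The constraint is \emph{tight} if the point lies on its boundary. Write $k$ for the least number of constraints violated by any point. Replacing the halfspaces by unit balls about $N$ sites gives the placement problem studied by Petručeņa~\cite{Pet26}; then $k$ counts the sites that an optimal ball misses.

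Reading the input takes $N$ steps. An instance with only $k$ constraints already takes about $k^d$ steps by the known methods. The natural goal is therefore $N+k^d$. Chan~\cite{Cha05} reached it in the plane, up to a logarithm. To our knowledge it had not been reached in any higher dimension.

\begin{table}[htb]
\centering\small
\caption{Time bounds for $k\ge1$ violations, with $m=\lfloor d/2\rfloor$. ``About'' hides a factor $N^\eps$. All bounds except the first and fourth are expected times.}
\begin{tabular}{@{}llll@{}}
\toprule
Source & Year & Constraints & Time\\
\midrule
Matoušek~\cite{Mat95} & 1995 & Halfspaces, any $d$ & $O(Nk^{d+1})$, or $O(k^{d+1})$ dynamic LP steps\\
Chan~\cite{Cha05} & 2005 & Halfplanes & $O((N+k^2)\log N)$\\
Chan~\cite{Cha05} & 2005 & Halfspaces, $d=3$ & about $N+N^{1/4}k^{11/4}$\\
Petručeņa~\cite{Pet26} & 2026 & Unit balls, $D=3$ & $O(Nk^2\log N)$\\
Theorem~\ref{thm:main} & 2026 & Halfspaces, $d=3$ & $O((N+k^3)\log^{O(1)}N)$\\
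Theorem~\ref{thm:main} & 2026 & Halfspaces, $d\ge4$ & about $N+k^d+(Nk^{d-1})^{m/(m+1)}$\\
Theorem~\ref{thm:balls} & 2026 & Unit balls, any $D$ & $O(Nk^{D-1}\log N)$\\
\bottomrule
\end{tabular}
\end{table}

We work on a real RAM with square roots and random integers. Constants may depend on the dimension and on a fixed $\eps>0$. No general position is assumed. With $m=\lfloor d/2\rfloor$, put
\[
T_d(N,K)=\begin{cases}
(N+K^d)\log^{O(1)}N & d\le3,\\[2pt]
N^\eps\bigl(N+K^d+(NK^{d-1})^{m/(m+1)}\bigr) & d\ge4.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For $N$ closed halfspaces in fixed dimension $d\ge2$, a Las Vegas algorithm finds a point violating the minimum number $k$ of them in $O(T_d(N,k+1))$ expected time, without being given $k$.

Given instead a budget $k\le N$, a linear objective and a bounding polytope with $O(1)$ facets, it finds in the same time a best point of the polytope with at most $k$ violations, or reports that there is none.
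\end{theorem}

Suppose $d\ge3$ and $k\ge N^{1/3}$. Then $Nk^{d-1}\le k^{d+2}$, and $(d+2)m/(m+1)\le d$ because $2m\le d$. So the time is $O(k^{d+\eps})$ in \emph{every} such dimension: up to the factor $k^\eps$, the $N$ constraints cost no more than $k$ constraints would.

\medskip\noindent\textit{Why stop at a line?}
Split the constraints at random into more than $k$ parts. An optimal point satisfies some part entirely. Solving the parts separately gives a reference point that violates about $k$ constraints. Either it is optimal, or one of those constraints is tight at the optimum. Guessing $d-1$ times leaves about $k^{d-1}$ lines. On each line only about $k$ constraints matter, and queries at the two ends of an interval find them all. One more guess would instead leave $k^d$ points, each needing a count of its own.

\medskip\noindent\textit{Lower bounds.}
Petručeņa~\cite[Section~6.3]{Pet26} asks for a natural query model in which unweighted ball placement has an unconditional $\Omega(N^D)$ lower bound. Theorem~\ref{thm:lower} gives one: each query may ask any semialgebraic question about $D+2$ sites. It also gives $\Omega(N^d)$ for halfspaces. Proposition~\ref{prop:polytope} shows that deleting the mixed term of $T_d$ in all dimensions would speed up a basic range searching problem.

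We do not improve the worst-case time when $k$ is close to $N$. For unit balls we do not reach $N+k^D$.

\section{Finding the tight constraints one at a time}\label{sec:search}

\subsection{Which point are we looking for?}
An order on points will select one optimum. A \emph{domain} is a closed convex set $\Omega\subseteq\R^d$ with a total order $\prec$ such that:
\begin{enumerate}
\item[(D1)] every nonempty closed convex subset of $\Omega$ has a least point;
\item[(D2)] if $y\prec x$ and $y'\preceq x$, then $(1-\theta)y+\theta y'\prec x$ for $0\le\theta<1$;
\item[(D3)] in constant time we can compare two points, intersect $\Omega$ with a line, and find the least point of $\Omega$ on a given affine flat or see that there is none.
\end{enumerate}
We use three domains. In each, ties are broken lexicographically.
\begin{itemize}
\item The \emph{free} domain is $\R^d$, ordered by norm.
\item A \emph{linear} domain is a bounded polytope with $O(1)$ facets, ordered by a linear objective.
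\item The \emph{paraboloid} is $\{(c,w)\in\R^{d-1}\times\R:\norm c^2\le w\}$, ordered by $w$.
\end{itemize}
Sublevel sets are compact in all three, which gives (D1). Strict convexity of the norm, or linearity, gives (D2). For (D3) on the paraboloid, note that a vertical flat only requires projecting the origin. Any other flat meets the paraboloid in a set whose projection is a ball or empty.

For a set $S$ of constraints, let $\least(S)$ be the least point of $\Omega$ satisfying $S$. If there is none, write $\least(S)=\infty$, a value larger than every point. A \emph{basis} of $S$ is an inclusion-minimal $B\subseteq S$ with $\least(B)=\least(S)$.

\begin{lemma}[Bases]\label{lem:basis}
A basis $B$ has at most $d+1$ constraints. If $x=\least(B)\ne\infty$, their normals are linearly independent and all of them are tight at $x$.
\end{lemma}
\begin{proof}
If $\least(B)=\infty$, apply Helly's theorem to $\Omega$ and $B$. Otherwise let $U=\{y\in\Omega:y\prec x\}$, which is convex by (D2). Then $B$ is a minimal family whose intersection misses $U$. Assume $B\ne\varnothing$, and let $\rho$ be the rank of its normals.

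Project orthogonally onto their span. Each halfspace is a union of fibres, so the images of $U$ and of the halfspaces have no common point. By Helly's theorem some $\rho+1$ of these images have no common point. One of them is the image of $U$, since the halfspaces share $x$. Minimality gives $|B|\le\rho$.

Suppose $h\in B$ is not tight. Take $y\in U$ satisfying $B\setminus\{h\}$. The points of the segment from $x$ to $y$ that lie just beyond $x$ satisfy all of $B$. They belong to $U$ by (D2), a contradiction.
\end{proof}

By the lemma, a finite $\least(S)$ is the least point of $\Omega$ on a flat cut out by at most $d$ constraints. Problems of constant size therefore take constant time. The function $\least$ is an LP-type problem of combinatorial dimension at most $d+1$. Hence $\least(S)$ and a basis can be computed in $O(|S|+1)$ expected time~\cite{MSW96}.

Fix an integer $K\ge1$. Call $x^*$ a \emph{target} if, for some $j<K$, it is the least point of $\Omega$ with at most $j$ violations. Let $S^*$ be the set of constraints it satisfies. Every point satisfying $S^*$ also has at most $j$ violations, so $x^*=\least(S^*)$. For each target fix a basis $B^*$ of $S^*$.

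\subsection{A reference point from \boldmath$K$ parts}
Partition $H$ into $K$ parts $G_1,\dots,G_K$, some possibly empty. For a set $I$ of guessed constraints, define the \emph{reference}
\[
x_I=\min_{1\le i\le K}\least(G_i\cup I).
\]

\begin{lemma}[The next tight constraint]\label{lem:next}
Let $x^*$ be a target and $I\subseteq B^*$. Then either $x_I=x^*$, or $x_I$ is a point violating a constraint of $B^*\setminus I$.
\end{lemma}
\begin{proof}
The target violates fewer than $K$ constraints, so it satisfies some part $G_i$. It also satisfies $I$. Thus $x_I\preceq\least(G_i\cup I)\preceq x^*$. If $x_I$ satisfies $B^*$, then $x_I\succeq\least(B^*)=x^*$ and the points coincide. Otherwise it violates a member of $B^*$. That member is not in $I$, because $x_I$ satisfies $I$.
\end{proof}

The lemma holds for every partition. Randomness will only keep the list of violated constraints short.

\begin{example}
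In the free plane take the constraints $\xi_1\ge1$, $\xi_2\ge1$ and $\xi_1+\xi_2\le1$, with $K=2$. Put the first two in one part and the third in the other. The parts have least points $(1,1)$ and $(0,0)$, so the reference is the origin. It violates the first two constraints. The target for one violation is $(0,1)$, and the second constraint is tight there.
\end{example}

\subsection{The search}
To \emph{test} a point is to count its violations. For each count below $K$ we keep the least tested point with that count. Start with \textsc{Search}$(\varnothing)$.

\medskip
\noindent\textbf{Algorithm 1.} \textsc{Search}$(I)$
\begin{enumerate}
\item If $|I|=d-1$ and the normals in $I$ are independent, let $\ell$ be the line on which all of $I$ is tight. Search $\ell$ by Lemma~\ref{lem:line}. If $|I|=d-1$, return.
\item Compute $x_I$. If it is $\infty$, return.
\item List the constraints violated by $x_I$, thereby testing it.
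\item For each listed constraint $h$, call \textsc{Search}$(I\cup\{h\})$.
\end{enumerate}

The line search will test every point of $\Omega\cap\ell$ that has fewer than $K$ violations and is \emph{marked}. A point is marked if it is the least point of $\Omega\cap\ell$, or if the boundary of some constraint crosses $\ell$ there.

\begin{lemma}[Correctness]\label{lem:correct}
Algorithm 1 tests every target.
\end{lemma}
\begin{proof}
Fix a target $x^*$. By Lemma~\ref{lem:next}, a call with $I\subseteq B^*$ and $|I|<d-1$ either tests $x^*$ or makes a call on a larger subset of $B^*$. So we may assume that a call has $I\subseteq B^*$ and $|I|=d-1$. By Lemma~\ref{lem:basis}, this call searches a line $\ell$ through $x^*$.

If $I=B^*$, then $x^*$ is the least point of $\Omega\cap\ell$. Otherwise $B^*$ has one more constraint. It is tight at $x^*$ and its normal is independent of the others, so its boundary crosses $\ell$ at $x^*$. In both cases $x^*$ is marked.
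\end{proof}

\section{Answering the search with reporting queries}\label{sec:queries}
Scanning $H$ in every call would cost about $NK^{d-1}$. We replace the scans by queries to static data structures.

\subsection{Reporting and sampling}
Write a constraint $a\cdot x\le\beta$ as the vector $w_h=(a,-\beta)$. For $y\in\R^{d+1}$ put $V(y)=\{h:w_h\cdot y>0\}$. Then $V(x,1)$ consists of the constraints violated by $x$. The set $V(u,0)$ consists of those eventually violated when we move in direction $u$.

We use two published structures for reporting the $t$ points of an $n$-point set that lie in a query halfspace.
\begin{itemize}
\item In dimension at most three, $O(n\log n)$ expected preprocessing gives query time $O(\log n+t)$~\cite{AC09}.
\item In dimension $d\ge4$, for $n\le s\le n^m$, preprocessing in $O(s^{1+\eps})$ time gives query time $O((n/s^{1/m})\log n+t)$~\cite{AM95}.
\end{itemize}
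Symbolic perturbation extends both to degenerate points and open ranges. One moves the query boundary into the range by an infinitesimal much larger than the perturbation of the points.

\begin{lemma}[Reporting]\label{lem:report}
Let $G\subseteq H$ have $n$ constraints, and let $Q$ be given. Including preprocessing, $Q$ online queries for $V(y)\cap G$ take expected time proportional to their total output plus
\[
R(n,Q)=\begin{cases}(n+Q)\log N & d\le3,\\
N^\eps\bigl(n+Q+(nQ)^{m/(m+1)}\bigr) & d\ge4.\end{cases}
\]
\end{lemma}
\begin{proof}
Scale each $w_h$ positively so that a coordinate of largest magnitude is $\pm1$. Group the vectors by the position and sign of that coordinate. In each of the $2(d+1)$ groups the other coordinates form points of $\R^d$. The query is an open halfspace, or selects all or none of the group. For $d\ge4$, take $s$ to be the number in $[n,n^m]$ nearest to $(nQ)^{m/(m+1)}$, and rescale $\eps$.
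\end{proof}

Put $b=\lceil N^{1/(2d)}\rceil$ and $J=\lceil\log_2N\rceil$, and assume $K=O(N)$. A \emph{$p$-sample} of a set keeps each member independently with probability $p$. We draw three kinds of samples.
\begin{enumerate}
\item Each constraint chooses its part uniformly. Thus each $G_i$ is a $(1/K)$-sample of $H$.
\item For each part, form $G_i=G_i^0\supseteq G_i^1\supseteq\dots\supseteq G_i^{2d}$ by successive $(1/b)$-samples.
\item Form $H=H_0\supseteq H_1\supseteq\dots\supseteq H_J$ by successive $(1/2)$-samples.
\end{enumerate}
Each of these sets gets its own reporting structure.

\begin{lemma}[Samples]\label{lem:sample}
For every constant $c$ there is a constant $C$ for which the following holds with probability at least $1-N^{-c}$. The last set of each chain has at most $C\log N$ members. Moreover, for each $p$-sample $G'$ drawn above from a set $G$, and for \emph{all} $y\in\R^{d+1}$,
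\begin{equation}\label{eq:sample}
|V(y)\cap G|\le\bigl(2\,|V(y)\cap G'|+C\log N\bigr)/p .
\end{equation}
\end{lemma}
\begin{proof}
There are $O(N^{d+1})$ different sets $V(y)$ and $O(N)$ sampling steps. Condition on $G$ and put $v=|V(y)\cap G|$. If $pv\le C\log N$, there is nothing to prove. Otherwise Chernoff's bound gives $|V(y)\cap G'|\ge pv/2$, except with probability $e^{-pv/8}$. The last set of each chain has expected size at most one, so Chernoff's bound also controls its size. A union bound finishes the proof.
\end{proof}

Call the samples \emph{good} if these conclusions hold. Since \eqref{eq:sample} covers every $y$, our queries may depend on the samples.

\subsection{The least point of a part}
The next lemma is Chan's method for linear programming queries~\cite{Cha96}, which builds on Clarkson's algorithm~\cite{Cla95}.

\begin{lemma}[Solving one part]\label{lem:part}
For $|I|\le d$, we can compute $\least(G_i\cup I)$ with $O(1)$ reporting queries on the chain of $G_i$. For good samples, the outputs and all other work take $O(b\log N)$ expected time.
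\end{lemma}
\begin{proof}
We compute $\least(G_i^r\cup X)$ recursively, for an explicit list $X$. At $r=2d$ solve the problem directly. For $r<2d$, repeat the following round. Compute $x=\least(G_i^{r+1}\cup X)$ and return $\infty$ if $x=\infty$. Report the members of $G_i^r$ violated by $x$. If there are none, return $x$. Otherwise add them to $X$.

The set $G_i^r\cup X$ never changes; let $B$ be a basis of it. If $x$ satisfies $B$, then $x=\least(B)$ and the round returns. So every round that does not return adds a new member of $B$ to $X$. There are at most $d+2$ rounds, and hence $O(1)$ calls in the whole recursion.

Since $x$ satisfies $G_i^{r+1}$, inequality \eqref{eq:sample} bounds each report by $Cb\log N$. All explicit lists therefore have size $O(b\log N)$.
\end{proof}

\subsection{Finishing on a line}
Parametrize $\ell$ as $x_0+tu$. A constraint is \emph{rising} if it is violated on an open ray $t>\tau$. It is \emph{falling} if it is violated on an open ray $t<\tau$, and \emph{parallel} otherwise. Counting the three kinds separately keeps the part of $\ell$ under consideration connected.

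\begin{lemma}[Line search]\label{lem:line}
We can test all marked points of $\Omega\cap\ell$ with fewer than $K$ violations using $O(1)$ reporting queries on each $H_r$. For good samples, the outputs and all other work take $O((K+\log N)\log^2N)$ time.
\end{lemma}
\begin{proof}
Let $F_r$ be the set of points of $\Omega\cap\ell$ that violate fewer than $K$ constraints of each kind in $H_r$. This is a closed interval, possibly empty or unbounded, and $F_r\subseteq F_{r+1}$. Compute $F_J$ directly from $H_J$. Stop if an interval is ever empty.

Given $F_{r+1}$, let $X_r$ be the set of constraints of $H_r$ violated somewhere on $F_{r+1}$. To find it, query one point of $F_{r+1}$ and each finite endpoint. For an unbounded end, query the direction $(u,0)$ or $(-u,0)$ instead. A rising constraint of $X_r$ appears at the right end, and a falling one at the left end. A parallel one appears at the chosen point.

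By the definition of $F_{r+1}$, each of these queries selects fewer than $3K$ members of $H_{r+1}$. Thus $|X_r|=O(K+\log N)$ by \eqref{eq:sample}. Sorting the crossings of $X_r$ with $\ell$ gives $F_r$.

At the end, $F_0$ contains every point of $\Omega\cap\ell$ with fewer than $K$ violations. The list $X_0$ contains every constraint violated on $F_0$. One sweep therefore gives exact counts at the following points:
\begin{itemize}
\item the endpoints of $F_0$;
\item the crossings of $X_0$ inside $F_0$;
\item the least point of $\Omega\cap\ell$, if it lies in $F_0$.
\end{itemize}
A constraint that crosses $\ell$ in the interior of $F_0$ is violated on one side of the crossing, so it belongs to $X_0$. No marked point of $F_0$ is omitted.
\end{proof}

\subsection{Adding the costs}
\begin{theorem}\label{thm:targets}
For any domain and $1\le K\le2N+2$, a Las Vegas algorithm finds all targets in $O(T_d(N,K))$ expected time.
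\end{theorem}
\begin{proof}
Run Algorithm 1. By Lemma~\ref{lem:correct} it is correct for all samples. Suppose that they are good. A reference satisfies a whole part, so by \eqref{eq:sample} it violates at most $L=\lceil CK\log N\rceil$ constraints. The search therefore computes $O(L^{d-2})$ references and visits at most $L^{d-1}$ lines. Each reference calls Lemma~\ref{lem:part} once for each of the $K$ parts.

The outputs, and the work outside the reporting structures, total
\[
O\bigl(L^{d-1}(b\log N+(K+\log N)\log^2N)\bigr)
\le (K^d+K^{d-1}b)\log^{O(1)}N .
\]
Here $K^{d-1}b\le K^d+b^d=O(K^d+\sqrt N)$.

Each $H_r$ receives $O(L^{d-1})$ queries, at a total cost of $O(R(N,L^{d-1})\log N)$. Each $G_i^r$ receives $O(L^{d-2})$ queries. The part sizes sum to $N$, and $R$ is concave in its first argument. So the parts cost $O(K\,R(N/K,L^{d-2}))$ in all. This is $O(R(N,L^{d-1}))$, because $K\le L$ and
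\[
K\,(NL^{d-2}/K)^{m/(m+1)}\le (NKL^{d-2})^{m/(m+1)} .
\]
These bounds sum to $O(T_d(N,K))$ after rescaling $\eps$.

For arbitrary samples the expected time is $N^{O(1)}$, with an exponent independent of $c$. Taking $c$ larger than this exponent makes the contribution of bad samples negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a given budget, use the linear domain and $K=k+1$. To minimize the violations, use the free domain with $K=1,2,4,\dots$, stopping when a target exists. This happens at the first $K>k$, and the targets then include an optimal point. The $O(\log N)$ repetitions are absorbed in $T_d$.
\end{proof}

\begin{corollary}[Separation with few errors]
For $N$ red and blue points in $\R^d$, an oriented hyperplane with the minimum number $k$ of points strictly on the wrong side can be found in $O(T_d(N,k+1))$ expected time.
\end{corollary}
\begin{proof}
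Scale the normal so that one coordinate is $\pm1$. Each of the $2d$ choices gives $N$ linear constraints on the other $d-1$ coordinates and the offset. Run all the choices with a common doubling sequence for $K$.
\end{proof}

\section{Placing a unit ball that misses few sites}\label{sec:balls}
A site $p\in\R^D$ gives the linear constraint $w-2p\cdot c+\norm p^2\le1$ on the paraboloid $\norm c^2\le w$ in $\R^{D+1}$. Lowering $w$ preserves every constraint, so least points have $w=\norm c^2$. There the constraint says that the unit ball about $c$ covers $p$.

\begin{theorem}\label{thm:balls}
Let $N$ distinct sites in fixed dimension $D\ge2$ be given, and suppose an optimal closed unit ball misses $k$ of them. Without knowing $k$, a Las Vegas algorithm finds an optimal ball in either of the following expected times:
\begin{enumerate}
\item[(a)] $O(T_{D+1}(N,k+1))$;
\item[(b)] $O(N(k+1)^{D-1}\log N)$, using $O(N)$ words.
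\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Theorem~\ref{thm:targets} on the paraboloid, with doubling.

For (b), stop the search at $|I|=D-1$. If $I\subseteq B^*$, Lemma~\ref{lem:basis} shows that its sites are affinely independent and at distance one from the target centre. The centres with this property form a circle or a point. Each site is covered on a closed arc of the circle, which may be empty, a point or the whole circle. Sorting the endpoints finds a best centre on it in $O(N\log N)$ time.

For smaller $I$, compute the reference by peeling. Start with $X=H\setminus I$. Repeat $K$ times: find a basis of $X\cup I$ and delete its members from $X$. Let $x_I$ be the final value of $\least(X\cup I)$. If this is a point, it violates at most $(D+2)K$ constraints.

Suppose $I\subseteq B^*$. The $K$ deleted sets are disjoint, so $x^*$ satisfies one of them. In that round $\least(X\cup I)\preceq x^*$, and later deletions cannot increase this value. Thus $x_I\preceq x^*$, and the proof of Lemma~\ref{lem:next} applies unchanged. If $K>k$, we therefore test an optimal centre or sweep a circle containing one.

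There are $O(K^{D-2})$ references, each costing $O(KN)$, and $O(K^{D-1})$ sweeps. Double $K$ until a ball with fewer than $K$ misses appears. The recursion has constant depth and stores $O(N)$ words at each level.
\end{proof}

For $D=3$, part (a) takes about $N+N^{2/3}k^2+k^4$ time. This is near-linear up to $k=N^{1/6}$. Part (b) extends the $O(Nk^2\log N)$ bound of~\cite{Pet26} from three dimensions to all fixed dimensions.

\section{Lower bounds via collapsible simplices}\label{sec:lower}
A \emph{decision tree on $r$-tuples} is a finite tree in which each query chooses at most $r$ input objects and evaluates a semialgebraic predicate on them. Degrees and real coefficients are unrestricted. An \emph{algebraic decision tree of degree $r$} instead tests signs of polynomials of total degree at most $r$, in any number of input variables. A halfspace is given by its $d+1$ coefficients. A randomized tree is a random choice among finitely many trees, with error probability at most $1/3$ on every input.

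\begin{theorem}\label{thm:lower}
Fix $D,d\ge2$ and let $N$ be even. The following bounds hold even for randomized trees.
\begin{enumerate}
\item[(a)] A decision tree on $(D+2)$-tuples that computes the maximum unit-ball coverage of $N$ distinct sites in $\R^D$ has depth $\Omega(N^D)$.
\item[(b)] A decision tree on $(d+2)$-tuples that computes the minimum number of violations among $N$ halfspaces in $\R^d$ has depth $\Omega(N^d)$.
\item[(c)] The bound in (b) also holds for algebraic decision trees of degree $d+2$.
\end{enumerate}
\end{theorem}

All three bounds are tight to within a logarithm. Sorting the crossings on each circle or line of the arrangement solves the problem with $O(N^D\log N)$ or $O(N^d\log N)$ tests. Each test involves at most $D+1$ sites, or is a determinant of order at most $d+1$.

\subsection{One query sees one simplex}
Index $s=N/2$ objects by consecutive integers, placed as symmetrically about zero as possible. Let $\mathcal Z$ be the family of $(d+1)$-sets of indices with sum zero. Choosing $d$ small positive indices and the negative of their sum shows that $|\mathcal Z|=\Omega(s^d)$. A set of $d+2$ indices contains at most one member of $\mathcal Z$, since the omitted index must equal its total.

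A \emph{configuration} assigns to each index a vector $a_i=(a_i',\beta_i)\in\R^{d+1}$. This vector represents the hyperplane $a_i'\cdot x=\beta_i$.

\begin{lemma}\label{lem:star}
Let finitely many nonzero polynomials be given, each in the vectors of its own index set $Q$ with $|Q|\le d+2$. There are configurations $A^0$ and $A^T$, for $T\in\mathcal Z$, such that:
\begin{enumerate}
\item[(i)] in each configuration, any $d$ normals $a_i'$ are linearly independent;
\item[(ii)] no $d+1$ hyperplanes of $A^0$ share a point, but the hyperplanes of $A^T$ indexed by $T$ do;
\item[(iii)] each given polynomial is nonzero at $A^0$, and has the same sign at $A^T$ unless $T\subseteq Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v(t)=(1,t,\dots,t^{d-1},t^{d+1})$. Any $d$ such vectors with distinct parameters are independent, and
\begin{equation}\label{eq:curve}
\det[v(t_0),\dots,v(t_d)]=(t_0+\dots+t_d)\prod_{i<j}(t_j-t_i).
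\end{equation}
Consider the configurations $a_i=\sigma_i\Gamma v(i)$, where $\Gamma$ is an invertible matrix and the $\sigma_i$ are nonzero scalars. Fix a given polynomial $g$, and enlarge its index set to a set $Q'$ of exactly $d+2$ indices.

Suppose first that $Q'$ contains no member of $\mathcal Z$. Then any $d+1$ of its vectors $v(i)$ are independent. Every complex tuple with this property arises from some $(\sigma,\Gamma)$. Indeed, a linear map sends $d+1$ of the vectors to the standard basis. The last vector then has no zero coordinate, and scalings turn it into the all-ones vector. Such tuples are dense, so $g$ is a nonzero polynomial in $(\sigma,\Gamma)$. Put $h=g$.

Now suppose that $Q'$ contains $T'\in\mathcal Z$. The vectors indexed by $T'$ have one linear dependency up to scale, with no zero coefficient. By \eqref{eq:curve}, the remaining vector lies outside their span. The same normalization shows that every complex tuple with these two properties arises from some $(\sigma,\Gamma)$. These tuples form a nonempty Zariski-open subset of the hypersurface $\det_{T'}=0$, where $\det_{T'}$ is the determinant of the vectors indexed by $T'$.

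The determinant is irreducible. Write $g=\det_{T'}^{\,j}\,h$ with $h$ not divisible by it. By the Nullstellensatz $h$ does not vanish on that whole open subset, so it is a nonzero polynomial in $(\sigma,\Gamma)$. If $j>0$, then $T'\subseteq Q$.

Choose a real invertible $\Gamma$ and positive $\sigma_i$ for which all the polynomials $h$ are nonzero and (i) holds. This excludes only a proper algebraic set. For $\eta>0$, define $A^0$ by $a_i=\sigma_i\Gamma v(i+\eta)$. Define $A^T$ in the same way, except that $a_i=\sigma_i\Gamma v(i)$ for $i\in T$.

For small $\eta$, property (i) and the sign of every $h$ persist. So does the sign of each determinant whose indices have nonzero sum. For $T'\in\mathcal Z$, identity \eqref{eq:curve} writes $\det_{T'}$ as a factor of fixed nonzero sign times the sum of the parameters. This sum is $(d+1)\eta$ at $A^0$ and $|T'\setminus T|\,\eta$ at $A^T$. This proves (iii).

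All determinants are nonzero at $A^0$, so no $d+1$ of its hyperplanes meet. At $A^T$, any $d$ hyperplanes indexed by $T$ meet in a point by (i). The last vector lies in the span of their vectors, so its hyperplane contains that point too. This proves (ii).
\end{proof}

\subsection{From hyperplanes to halfspaces and balls}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we turn $A^0$ and the $A^T$ into inputs with two properties. The answer on each $A^T$ differs from the answer on $A^0$. Each query of each tree distinguishes at most one $A^T$ from $A^0$.

This suffices. In a tree of depth $\tau$, at most $\tau$ of the inputs $A^T$ leave the path of $A^0$. For uniformly random $T$, the two outputs therefore differ with probability at most $\tau/|\mathcal Z|$. A randomized tree is correct on both inputs with probability at least $1/3$. Hence $\tau\ge|\mathcal Z|/3$.

\smallskip\noindent\emph{Part (b).}
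Replace each hyperplane by its two closed sides, with coefficient vectors $a_i$ and $-a_i$. A point satisfies $s$ constraints, plus one for each hyperplane through it. The maximum is at most $s+d$ at $A^0$ and at least $s+d+1$ at $A^T$. Every query is a Boolean combination of polynomial sign conditions on the same $d+2$ vectors. Apply Lemma~\ref{lem:star} to all the nonzero polynomials that occur.

\smallskip\noindent\emph{Part (c).}
Use the same halfspaces. Each query becomes a polynomial of degree at most $d+2$ in the $a_i$; ignore it if it is identically zero. Split it into components that are homogeneous in each vector separately. Each component involves at most $d+2$ vectors.

List the vectors in order and multiply the one in position $i$ by $\lambda^{(d+3)^i}$, where $\lambda>0$. This changes no halfspace. Different components are multiplied by different powers of $\lambda$. Apply Lemma~\ref{lem:star} to the nonzero component of highest power in each query, and then take $\lambda$ large. That component determines the sign at $A^0$ and at all but at most one $A^T$.

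\smallskip\noindent\emph{Part (a).}
Take $d=D$ and write a hyperplane as $n\cdot y=\zeta$ with $\norm n=1$. For $0<\delta<1/2$ replace it by the two sites
\[
q^\pm=\bigl(\delta^2\zeta\pm(1-\delta^3)\bigr)n .
\]
The unit ball with centre $\delta^2y$ covers $q^\pm$ exactly when
\[
\delta^2\norm{y-\zeta n}^2\mp2(1-\delta^3)(n\cdot y-\zeta)\le2\delta-\delta^4 .
\]
For any $y$, covering both sites forces $|n\cdot y-\zeta|\le2\delta$. An unsolvable linear system has a residual bounded away from zero. Thus, for small $\delta$, at most $D$ pairs of $A^0$ are covered twice, and its optimum is at most $s+D$.

For fixed $y$ and small $\delta$, at least one site of every pair is covered. Both are covered if $y$ lies on the hyperplane. So the optimum of $A^T$ is at least $s+D+1$. The sites tend to the vectors $\pm n$, which are distinct by (i).

It remains to choose the configurations before $\delta$. A query depends semialgebraically on $\delta$ and on at most $D+2$ vectors $a_i$. For fixed vectors its answer is constant for all sufficiently small $\delta>0$. By quantifier elimination, this limiting answer is a semialgebraic predicate of those vectors. Apply Lemma~\ref{lem:star} to the polynomials defining the limiting predicates. Finally, choose one $\delta$ that is small enough for the finitely many configurations and queries.
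\end{proof}

Since $k\le N$, these trees cannot solve the problems in $O(N^{1+\eps}+k^{d-\eps})$ queries for small $\eps>0$. The reporting structures of Section~\ref{sec:queries} use tests outside these models. For unrestricted algorithms, Theorem~\ref{thm:lower} is therefore evidence for the term $k^d$ rather than a proof that it is needed.

\subsection{Why is there a mixed term?}
A budget of $k$ violations can force a choice among many more than $k$ arbitrary points.

\begin{proposition}\label{prop:polytope}
Fix $e\ge1$ and $j\ge2$. From $M$ points and $N$ closed halfspaces in $\R^e$, we can build in linear time $O(M+N)$ halfspaces in $\R^{e+2j}$ and a budget $k=O(M^{1/j})$. Some point has at most $k$ violations if and only if one of the $M$ points lies in all $N$ halfspaces.
\end{proposition}
\begin{proof}
Let $n=\max(3,\lceil M^{1/j}\rceil)$ and $k=j(n-1)$. Repeating points if necessary, index them as $p_\sigma$ with $\sigma\in\{1,\dots,n\}^j$. Let $\Lambda$ be at least every coordinate difference between them. The variables are $x\in\R^e$ and $j$ pairs $(y_l,z_l)$. Write $f_{l,t}=z_l-2ty_l+t^2$, and impose:
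\begin{enumerate}
\item $k+1$ copies of each side constraint of the polygon with vertices $(t,t^2)$, $1\le t\le n$, on each pair $(y_l,z_l)$;
\item $f_{l,t}\le0$, for all $l$ and $t$;
\item $\pm(x_i-p_{\sigma,i})\le\Lambda\sum_l f_{l,\sigma_l}$, for all $\sigma$ and all coordinates $i$;
\item the $N$ given halfspaces, on $x$.
\end{enumerate}
There are $O(n^2+n^j+N)=O(M+N)$ constraints.

A point with at most $k$ violations has every pair in its polygon. There $f_{l,t}\ge0$, with equality only at the vertex $(t,t^2)$. So it violates at least $k$ constraints of the second group. Equality holds only if the pairs sit at vertices, selecting some $\sigma$. All other constraints must then hold. The third group gives $x=p_\sigma$, and the fourth puts this point in every given halfspace.

Conversely, take such a point $p_\sigma$ together with the vertices selecting $\sigma$. For $\sigma'\ne\sigma$ the sum $\sum_l f_{l,\sigma'_l}=\norm{\sigma-\sigma'}^2$ is at least one. So only $k$ constraints fail, all in the second group.
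\end{proof}

Take $j=e\ge2$ and $N=M^3$. Then $d=3e$ and $k^d=O(N)$. A bound of about $N+k^d$ in every dimension would solve this polytope problem in near-linear time for every $e$. The exponent of $N$ given by Lemma~\ref{lem:report} instead tends to $4/3$ as $e$ grows.

\section{Related work and conclusions}\label{sec:related}

\subsection{Optimization with few violations}
Matoušek~\cite{Mat95} walks through all bases with at most $k$ violations. There are $O(k^d)$ of them when the full system is feasible. Otherwise his walk also passes through infeasible bases, and the bound becomes $O(k^{d+1})$. Each step takes linear time or a few operations on a dynamic linear programming structure. Algorithm 1 makes only about $k^{d-1}$ queries, and none of its structures is updated.

Chan~\cite{Cha05} covers the shallow part of an arrangement by concave chains and surfaces. His three-dimensional bound is near-linear for $k\le N^{3/11}$. Theorem~\ref{thm:main} extends this to $k\le N^{1/3}$ and gives about $k^3$ beyond that point. Chan also gives faster low-dimensional bounds for systems that are feasible to begin with. Aronov and Har-Peled~\cite{AH08} approximate the minimum number of violations by sampling.

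Our starting point is Petručeņa's observation that, unless a reference ball is optimal, some site it misses lies on the boundary of an optimal ball~\cite[Section~3.3]{Pet26}. He applies it twice in three dimensions and scans all sites on each remaining circle. The peeling in Theorem~\ref{thm:balls} follows his use of disjoint infeasible groups. The fact that a solution of a subproblem violates a member of the optimal basis goes back to Clarkson~\cite{Cla95}. Sampling at rate $1/k$ is the Clarkson--Shor method~\cite{CS89}. What we add is a reference that is valid for every partition and needs no deletions. We combine it with a line search whose cost depends on $k$ rather than $N$.

\subsection{Prior lower bounds}
Erickson and Seidel~\cite{ES95} proved an $\Omega(N^d)$ bound for affine degeneracy with sidedness queries, using simplices that can be collapsed one at a time. The curve in \eqref{eq:curve} is taken from Erickson~\cite{Eri99}, who also used projective transformations to admit further kinds of queries. Munteanu, Omlor and Phillips~\cite{MOP26} transfer hardness of affine degeneracy to halfspace discrepancy. Replacing a hyperplane by a thin lens is the idea of Petručeņa's reduction~\cite[Section~5.1]{Pet26}.

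Theorem~\ref{thm:lower} builds on these constructions. It admits every semialgebraic predicate on $d+2$ objects, and for halfspaces every polynomial of degree at most $d+2$. By contrast, linear tests are enough to solve $k$-SUM in near-linear depth~\cite{KLM19}. Unconditional bounds have gained in interest since the refutations of the 3SUM and hyperclique hypotheses~\cite{AVW26,Fis26}.

\subsection{Concluding remarks}
Can a unit ball in $\R^3$ be placed in about $N+k^3$ time? Our line search does not carry over to a circle of centres. There a site can be missed in the middle of an arc and covered at both ends. For halfspaces with $d\ge4$, the mixed term dominates only between $k=N^{1/(m(d-1))}$ and $k=N^{m/(d+m)}$, and we do not know its correct exponents. The other question of~\cite{Pet26}, whether $O(N^D/\log N)$ time suffices on every real input, is not settled here.

\end{document}
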